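\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\CHi}{{\rm CH}^{\rm in}}
\newcommand{\CHo}{{\rm CH}^{\rm out}}
\newcommand{\zp}{z^{\rm pr}}
\newcommand{\End}{{\rm End}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\yy}{{\mathbf y}}
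\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inj}{\hookrightarrow}

\begin{document}
\title{A universality theorem for cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Chow groups with modulus of positive dimensional cycles on a
projective scheme vanish when the modulus is ample. We show that they can be
arbitrarily complicated when it is not. Over any field and in any given degree,
we construct a smooth projective pair whose higher Chow group with modulus has
every recursively presented abelian group as a direct summand. Over a finite
field, we determine this group up to isomorphism, and we show that it is
undecidable whether a given cycle vanishes in it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The higher Chow groups with modulus $\CH_s(X|D,n)$ of Binda, Kerz and Saito
(see \cite{BS}, \cite{KS}) were introduced to describe relative $K$-theory by
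algebraic cycles. Their model is the group of $0$-cycles of a smooth projective
pair over a finite field. This group is finitely generated and is governed by
class field theory (see \cite{KS}, \cite{BKS}). One would like to know how much
of this picture survives for cycles of positive dimension. Krishna and Park
\cite{KP} proved a moving lemma when $D$ is very ample, and left the general
case open. They also showed in \cite[\S~5.2]{KP} that $\CH_s(X|D,n)=0$ for
$s \ge 1$ if $X$ is projective and $D$ is ample. So the groups with $s \ge 1$
are of interest only outside the reach of their theorem.

These groups are known to lack some expected properties. Failures of
localization or descent were found in \cite{Kr}, \cite{RS} and
\cite[\S~10]{GK}, and the general moving lemma of Kai \cite{Kai} requires
Nisnevich sheafification. The examples just cited concern $0$-cycles or the top
degree of the sheafified theory. They leave open how large the groups with
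$s \ge 1$ can be. We show that over a finite field they can be as large as the
effectivity of their definition permits.

\subsection{Main results}
An abelian group is \emph{recursively presented} if it is isomorphic to the
quotient of $\Z^{(\N)}=\bigoplus_{\N}\Z$ by a recursively enumerable subgroup.
Our main result is the following analogue of Higman's embedding theorem
\cite{Hig}.

\begin{thm}\label{thm:Main}
Let $k$ be a field and let $s\ge 1$ and $n \ge 0$ be integers. There exist a
smooth, projective and geometrically connected $k$-scheme $X$ and a reduced
simple normal crossing divisor $D \subset X$ with the following property. For
each effective divisor $D'$ with the same support as $D$, every recursively
presented abelian group is a direct summand of $\CH_s(X|D',n)$.

Moreover, one can impose either of the following conditions.
\begin{enumerate}
\item[(a)] $D=D_1+D_2$, and each of $X$, $D_1$, $D_2$ and $D_1\cap D_2$ is an
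iterated projective bundle over a projective space.
\item[(b)] $D$ is smooth (provided that $k$ is infinite).
\end{enumerate}
\end{thm}

Over a finite field, we can compute the group. There are countably many
recursively presented abelian groups up to isomorphism. Let $\Omega$ be the
direct sum of countably infinitely many copies of each of them.

\begin{thm}\label{thm:Finite}
Let $k$ be a finite field and let $X$, $D'$, $s$ and $n$ be as in
Theorem~\ref{thm:Main}. Then
\[
\CH_s(X|D',n)\simeq \Omega .
\]
Every higher Chow group with modulus of a projective modulus pair over $k$ is
isomorphic to a direct summand of this group.
\end{thm}

Thus the finiteness theorem for $0$-cycles with modulus has no analogue for
$1$-cycles, even on rational varieties. This should be compared with ordinary
Chow groups. These can be infinite modulo every prime over the complex numbers
\cite{Tot}, but over a finite field they are conjectured to be finitely
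generated.

\begin{cor}\label{cor:Word}
Let $k$ be a finite field and let $s \ge 1$ and $n \ge 0$. There is a pair
$(X,D)$ as in Theorem~\ref{thm:Main}(a) such that the following hold.
\begin{enumerate}
\item Every countable abelian group embeds in $\CH_s(X|D,n)$.
\item No algorithm decides whether a given cycle represents zero in
$\CH_s(X|D,n)$.
\end{enumerate}
\end{cor}

For our pairs, the moving lemma fails as badly as possible. The subcomplex of
cycles in good position is zero for a suitable finite collection of subsets
(see \S~\ref{sec:Moving}).

All these results concern the homology of the cycle complex itself, which is
the object studied in \cite{KP}. They do not apply to its Nisnevich
hypercohomology, to $s\le 0$, or to an ample modulus. We make no attempt to
minimize $\dim(X)$.

\subsection{Outline of proofs}
A $1$-cycle with modulus is a sum of complete curves in $X\setminus D$. Such
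curves can form a countably infinite set, as Lesieutre and Ottem \cite{LO}
showed. We use a classical example with a similar feature. The $\G_m$-torsor of
a line bundle of degree zero on an elliptic curve contains a complete curve only
if the line bundle is torsion. The order of the line bundle is therefore
constant in a family of complete curves. We store an integer $m$ as a line
bundle of order $\ell^m$, and we subtract one from it by multiplying by $\ell$.

In \S~\ref{sec:Glue}, we show how to impose relations on complete curves without
losing quasi-projectivity. In \S~\ref{sec:Curves}, we use this to simulate a
register machine which lists the relations of a given group. Addition in the
group comes from a linear equivalence among four curves on an abelian surface.
The simulation introduces powers of $\ell$ as multiplicities, and we remove them
by working with two primes at once.

In \S~\ref{sec:Pairs}, we pass to all $s$ and $n$. We then use a variant of
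Jouanolou's device \cite{Jou} to embed any quasi-projective scheme in the
interior of a smooth pair without creating new complete curves.

\section{Recollection of cycles with modulus}\label{sec:Recall}

In this section, we recall the cycle complex with modulus and place it between
two complexes which do not depend on the multiplicities of the modulus.

\subsection{Notations}
All schemes are quasi-projective over a field $k$. A scheme is \emph{complete}
if it is proper over the base field. We let $\N=\{0,1,2,\ldots\}$. We set
$\square=\A^1_k\subset\ov{\square}=\P^1_k$. A \emph{face} of $\square^n$ or
$\ov{\square}^n$ is obtained by setting some of the coordinates
$t_1,\ldots,t_n$ equal to $0$ or $1$. We let $F^\infty_n$ be the divisor
$\sum_j\{t_j=\infty\}$ on $\ov{\square}^n$.

\subsection{Cycles with modulus}
For a scheme $Y$, consider the integral closed subschemes
$V\subset Y\times\square^n$ of dimension $s+n$ such that
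$\dim (V\cap (Y\times F))\le s+\dim(F)$ for all faces $F$. Let $z_s(Y,n)$ be the
free abelian group on them, modulo the degenerate cycles. The alternating sum
$\partial$ of the intersections with faces of codimension one makes
$z_s(Y,\bullet)$ a complex. Its homology groups are Bloch's higher Chow groups
$\CH_s(Y,n)$.

\begin{defn}[\cite{BS}, \cite{KS}]
Let $D$ be an effective Cartier divisor on a scheme $X$. The subcomplex
$z_s(X|D,\bullet)\subset z_s(X,\bullet)$ is generated by those
$V\not\subset D\times\square^n$ for which
\[
\nu^*(D\times\ov{\square}^n)\le \nu^*(X\times F^\infty_n),
\]
where $\nu$ is the normalization of the closure of $V$ in
$X\times\ov{\square}^n$. Its homology groups are denoted by $\CH_s(X|D,n)$.
\end{defn}

\begin{defn}
Let $Y$ be a scheme. Let $\zp_s(Y,\bullet)\subset z_s(Y,\bullet)$ be the
subcomplex generated by those $V$ which are proper over $\square^n$. We define
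the \emph{inner} and the \emph{outer} Chow groups of $Y$ by
\[
\CHi_s(Y,n)=\varinjlim_{Y'}\CH_s(Y',n), \qquad
\CHo_s(Y,n)=H_n(\zp_s(Y,\bullet)),
\]
where $Y'$ runs through the complete closed subschemes of $Y$. We omit $n$ if it
is zero.
\end{defn}

There is a natural map $\CHi_s(Y,n)\to\CHo_s(Y,n)$. Both groups are covariant
for all morphisms $f$, because $f\times {\rm Id}$ is proper on each cycle
involved. They have pull-backs for extensions of the base field. If $Y$ is a
scheme over a finite extension $k'$ of $k$, they do not depend on whether we
regard $Y$ as a scheme over $k$ or over $k'$.

\begin{lem}\label{lem:Sandwich}
Let $X$ be projective, let $D\subset X$ be an effective Cartier divisor and let
$U=X\setminus D$. Then the natural map factors as
\[
\CHi_s(U,n)\to \CH_s(X|D,n)\to\CHo_s(U,n).
\]
\end{lem}

\begin{proof}
If $Y'\subset U$ is complete, then $Y'\times\ov{\square}^n$ is closed in
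$X\times\ov{\square}^n$ and misses $D\times\ov{\square}^n$. So all cycles on
$Y'\times\square^n$ satisfy the modulus condition. On the other hand, the
modulus condition for $V$ forces $V\cap (D\times\square^n)=\emptyset$, and $V$
is proper over $\square^n$ because $X$ is projective.
\end{proof}

\begin{defn}
An abelian group $G$ is \emph{realized on $Y$ in degree $(s,n)$} if there are
homomorphisms $\sigma$ and $\rho$ such that the composite
\[
G\xrightarrow{\sigma}\CHi_s(Y,n)\to\CHo_s(Y,n)\xrightarrow{\rho}G
\]
is the identity.
\end{defn}

\subsection{Recursive presentations}\label{sec:Omega}
Fix an effective list of all recursively enumerable subsets of $\Z^{(\N)}$. Let
$G_e$ be the quotient of $\Z^{(\N)}$ by the subgroup generated by the $e$-th
subset. Then $\Omega\simeq\bigoplus_{(e,j)\in\N^2}G_e$. This description shows
that $\Omega$ is itself recursively presented. By definition,
$\Omega\oplus G\simeq\Omega$ for every recursively presented abelian group $G$.

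\section{Imposing relations on complete curves}\label{sec:Glue}

In this section, we construct a quasi-projective mapping torus for a pair of
finite morphisms.

\begin{prop}\label{prop:Glue}
Let $u,v:Y_1\to Y_0$ be finite morphisms and let $Y_1^\circ\subset Y_1$ be open.
Suppose that there is an ample line bundle $\sL$ on $Y_0$ such that
$u^*\sL\simeq v^*\sL$. Then there is a morphism $\alpha:Y_0\to Z$ of
quasi-projective schemes such that the following hold.
\begin{enumerate}
\item $\alpha_*u_*=\alpha_*v_*$ as maps $\CHi_1(Y_1^\circ)\to\CHi_1(Z)$.
\item Every homomorphism $\rho:\CHo_1(Y_0)\to G$ which satisfies
$\rho u_*=\rho v_*$ on $\CHo_1(Y_1^\circ)$ factors through
$\alpha_*:\CHo_1(Y_0)\to\CHo_1(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an isomorphism $u^*\sL\simeq v^*\sL$. After replacing $\sL$ by a power, we
can choose immersions $\alpha:Y_0\to\P^a$ and $\beta:Y_1\to\P^b$ given by tuples
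of sections of $\sL$ and $u^*\sL$. We denote these tuples by $\alpha$ and
$\beta$ as well. Write the points of $P=\P^{a+b+1}$ as $[\xi:\eta]$, so that
$\P^a=\{\eta=0\}$ and $\P^b=\{\xi=0\}$. Define $j_u,j_v:Y_1\times\P^1\to P$ by
\[
j_u(t,[\lambda:\mu])=[\lambda\,\alpha(u(t)):\mu\,\beta(t)],\qquad
j_v(t,[\lambda:\mu])=[\lambda\,\alpha(v(t)):\mu\,\beta(t)].
\]
Together with $\alpha$, they give a morphism
\[
j:Y_0\sqcup(Y_1\times\P^1)\sqcup(Y_1\times\P^1)\to P.
\]

Let $B_0\subset\P^a$ and $B_1\subset\P^b$ be the complements of $\alpha(Y_0)$
and $\beta(Y_1)$ in their closures. Let $B\subset P$ be the closed set of points
$[\xi:\eta]$ such that $\xi$ and $\eta$ lie in the affine cones over $B_0$ and
$B_1$, respectively. Here, each cone contains the origin. The image of $j$
misses $B$.

We claim that $j$ is proper as a morphism to $P\setminus B$. This is clear on
$Y_0$. For $j_u$, we use the valuative criterion. Let $(t,[\lambda:\mu])$ be a
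point over the fraction field of a discrete valuation ring. If $t$ has a limit
in $Y_1$, then this point has a limit in $Y_1\times\P^1$. If not, then $u(t)$
has no limit in $Y_0$, since $u$ is proper. So $\beta(t)$ specializes into $B_1$
and $\alpha(u(t))$ into $B_0$. Hence $j_u(t,[\lambda:\mu])$ specializes into
$B$. The same argument applies to $j_v$, and the claim follows.

The open set $\{\eta\ne0\}$ is a vector bundle over $\P^b$. Each of $j_u$ and
$j_v$ identifies $Y_1\times\{\mu\neq0\}$ with a line subbundle of its
restriction to $\beta(Y_1)$. On $Y_1\times\{\mu=0\}$, the two maps are
$\alpha u$ and $\alpha v$. It follows that $j$ is finite over $P\setminus B$,
and that its image is covered by three locally closed subschemes over which $j$
has a section.

Let $Z$ be obtained from the scheme-theoretic image of $j$ in $P\setminus B$ by
removing the closed subset $\beta(Y_1\setminus Y_1^\circ)$. If
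$C\subset Y_1^\circ$ is a complete curve, then $j_u$ and $j_v$ map the complete
surface $C\times\P^1$ into $Z$. Hence
$\alpha_*u_*[C]=\beta_*[C]=\alpha_*v_*[C]$ in $\CHi_1(Z)$. This proves (1).

To prove (2), set $\wt Z=j^{-1}(Z)$. Let $w:\wt Z\to Y_0$ be given by ${\rm Id}$,
$u\circ\pr_1$ and $v\circ\pr_1$ on the three pieces. By the existence of the
above sections, every integral closed subscheme of $Z\times\square^m$ is the
finite birational image of one in $\wt Z\times\square^m$. In particular,
$j_*:\zp_1(\wt Z,\bullet)\to\zp_1(Z,\bullet)$ is surjective.

Let $C\subset Z$ be a complete integral curve. Let $C_1,C_2\subset\wt Z$ be
integral curves which map onto $C$ with degrees $1$ and $e$. We claim that
\begin{equation}\label{eqn:Lift}
\rho(w_*[C_2])=e\,\rho(w_*[C_1]).
\end{equation}
Over $\{\xi\neq0\}$, the map $\alpha w$ is the composite of $j$ and the
projection $[\xi:\eta]\mapsto[\xi]$. So $w_*[C_2]=e\,w_*[C_1]$ unless
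$C\subset\{\xi=0\}$. In the remaining case, $C=\beta(C')$ for a complete curve
$C'\subset Y_1^\circ$. The only curves over $C$ are then the two copies of
$C'\times\{\lambda=0\}$, and \eqref{eqn:Lift} follows from
$\rho(u_*[C'])=\rho(v_*[C'])$.

By \eqref{eqn:Lift}, the rule $[C]\mapsto\rho(w_*[C_1])$ defines a homomorphism
$\rho_Z:\zp_1(Z,0)\to G$ with $\rho_Zj_*=\rho w_*$. It kills boundaries because
$j_*$ is surjective in degree one. Since $w$ is the identity on $Y_0$, we have
$\rho_Z\alpha_*=\rho$.
\end{proof}

\section{Universality for complete curves}\label{sec:Curves}

In this section, we realize a given recursively presented abelian group $G$ in
degree $(1,0)$ on a reducible scheme.

For this purpose, we may replace $k$ by a finite extension. Fix distinct primes
$\ell_1,\ell_2$ which are invertible in $k$. We may assume that there is an
elliptic curve $E$ over $k$ with an endomorphism $i$ satisfying $i^2=-1$, and
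with rational points of orders $\ell_1$ and $\ell_2$. Indeed, a curve with
$j$-invariant $1728$ acquires these over a finite extension, in every
characteristic.

\subsection{Registers}
Let $(x,y)$ be the coordinates on $E\times E$. Let $\sP$ be the Poincar\'e
bundle, which is trivial on $\{0\}\times E$ and restricts to $\sO_E([y]-[0])$ on
$E\times\{y\}$. Set $\sM=\sO_E([0])$. Let $R\to E\times E$ be the
$\G_m^2$-torsor of pairs $(p,p')$ of nonzero vectors in $\sP$ and $y^*\sM$. Both
line bundles become trivial on $R$. We regard $R$ as an $E$-scheme via $x$.

\begin{lem}\label{lem:Torsion}
Let $K\supset k$ be an algebraically closed field and let $C\subset R_K$ be a
complete integral curve. Then $y$ is constant on $C$. If $x$ is not constant on
$C$, then the value of $y$ is a torsion point.
\end{lem}

\begin{proof}
Since $\sM$ is ample and $y^*\sM$ is trivial on $C$, the map $y$ has a constant
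value $y_0$. Then $x^*\sO_E([y_0]-[0])$ is trivial on $C$. If $x$ has degree
$d>0$ on $C$, we take the norm from the normalization of $C$ and get $dy_0=0$.
\end{proof}

Let $\ell\in\{\ell_1,\ell_2\}$. There are isomorphisms
$({\rm Id}\times[\ell])^*\sP\simeq\sP^{\otimes\ell}$ and
$[\ell]^*\sM\simeq\sM^{\otimes\ell^2}$. They define an $E$-morphism
\[
\phi_\ell:R\to R,\qquad
\phi_\ell(x,y,p,p')=(x,\ell y,p^{\otimes\ell},p'^{\otimes\ell^2}),
\]
which is finite and \'etale of degree $\ell^5$. Choose a section $C_0\subset R$
of the trivial torsor over $E\times\{0\}$, and a point $\epsilon_\ell\in E(k)$
of order $\ell$. Set
\[
C_{\ell,0}=C_0,\qquad
C_{\ell,1}=\phi_\ell^{-1}(C_0)\cap\{y=\epsilon_\ell\},\qquad
C_{\ell,m+1}=\phi_\ell^{-1}(C_{\ell,m})\ \ (m\ge1).
\]
The map $\phi_\ell:C_{\ell,m+1}\to C_{\ell,m}$ is finite and \'etale, of degree
$\ell^3$ if $m=0$ and of degree $\ell^5$ otherwise. The values of $y$ on
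$C_{\ell,m}$ have exact order $\ell^m$.

\subsection{The machine}\label{sec:Machine}
Let $I=\{0,1,i,1+i\}\subset\End(E)$.

\begin{lem}\label{lem:Presentation}
There are total recursive functions $f_\tau:\N\to\N$ for $\tau\in I$, with
$f_0=0$, such that $G$ is the abelian group with generators $g_m$ $(m\in\N)$ and
relations
\begin{equation}\label{eqn:Presentation}
g_0=0,\qquad g_{f_1(m)}+g_{f_i(m)}=g_{f_{1+i}(m)}\quad(m\in\N).
\end{equation}
\end{lem}

\begin{proof}
Write $G=\Z^{(\N)}/H$ with $H$ recursively enumerable. List $\Z^{(\N)}$
effectively as $w_0=0,w_1,w_2,\ldots$, and let $g_m$ be the class of $w_m$. The
set of triples $(a,b,c)$ with $w_a+w_b-w_c\in H$ is nonempty and recursively
enumerable. So it is the image of a total recursive function
$(f_1,f_i,f_{1+i})$. The triples with $b=0$ identify the generators which have
the same class, and the remaining triples give the addition table of $G$.
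\end{proof}

A \emph{register program} has finitely many registers, each holding an element
of $\N$, and finitely many states. One state is the halting state. Every other
state $q$ carries one instruction, of one of the following two kinds.
\begin{itemize}
\item Add $1$ to register $j$ and go to the state $q'$.
\item If register $j$ is positive, subtract $1$ from it and go to $q'$.
Otherwise, go to $q''$.
\end{itemize}
For every total recursive function $f$, there is a program which, when started
with $m$ in a designated register and $0$ in the others, halts with $f(m)$ in
that register (see \cite[Chapter~11]{Min}). An instruction of the second kind
with $q'=q$ empties a register.

We take registers $1,\ldots,r$, divided into two sufficiently large
\emph{banks}, with register $b$ in bank $b$ for $b=1,2$. Let $e_1,\ldots,e_r$ be
the standard generators of $\N^r$. For $b\in\{1,2\}$ and $\tau\in I$, choose a
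program with initial state $q_{b,\tau}$ which acts on any contents $\mm\in\N^r$
as follows. It first empties all registers other than register $b$. It then uses
only the registers of bank $b$, and halts with the contents $f_\tau(m_b)e_b$. We
let these eight programs share the halting state $h$ and no other state. We add
one more state $h'$.

A \emph{configuration} is a pair $(q,\mm)$ of a state and an element of $\N^r$.
We join configurations by finitely many \emph{moves}, of two types.
\begin{itemize}
\item A \emph{zero move} $(q,q',j)$ joins $(q,\mm)$ and $(q',\mm)$ whenever
$m_j=0$.
\item A \emph{decrement move} $(q,q',j)$ joins $(q,\mm+e_j)$ and $(q',\mm)$ for
all $\mm$.
\end{itemize}
An instruction of the first kind contributes the decrement move $(q',q,j)$. An
instruction of the second kind contributes the decrement move $(q,q',j)$ and the
zero move $(q,q'',j)$. The pairs joined by these moves are exactly the single
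steps of the programs. Finally, we add the decrement moves $(h,h',1)$ and
$(h,h',2)$.

We label each configuration by an element of $G$. Set
\[
\gamma(h,\mm)=g_{m_1+m_2},\qquad \gamma(h',\mm)=g_{m_1+m_2+1}.
\]
Any other configuration receives the label of the configuration at which its run
halts, and the label $0$ if the run never halts. The programs are deterministic,
so joined configurations have the same label. By construction,
\begin{equation}\label{eqn:Label}
\gamma(q_{b,\tau},\mm)=g_{f_\tau(m_b)}\quad\text{for all }\mm\in\N^r.
\end{equation}

\subsection{The gluing datum}
Set $\ell(j)=\ell_b$ if register $j$ is in bank $b$. Let $R^r$ be the $r$-fold
fiber product of $R$ over $E$. It has coordinates $x$ and
$\yy=(y_1,\ldots,y_r)$. Let $\psi_j:R^r\to R^r$ act by $\phi_{\ell(j)}$ on the
$j$-th factor. For $\mm\in\N^r$, set
\[
C_\mm=C_{\ell(1),m_1}\times_E\cdots\times_EC_{\ell(r),m_r}\subset R^r .
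\]
This is a finite \'etale cover of $E$, possibly disconnected, and we let
$d(\mm)$ be its degree. Then $d(\mm)=\prod_jd(m_je_j)$, and $d(m_je_j)$ is a
power of $\ell(j)$. Moreover, $d(\mm)$ divides $d(\mm+e_j)$ and
\begin{equation}\label{eqn:Push}
\psi_{j*}[C_{\mm+e_j}]=\frac{d(\mm+e_j)}{d(\mm)}\,[C_\mm].
\end{equation}

Let $S=E\times E$, now with coordinates $(x,z)$. For $\tau\in I$, let
$\iota_\tau:E\to S$ be the section $x\mapsto(x,\tau x)$, and let $\Gamma_\tau$
be its image. We also write $\iota_\tau:R^r\to R^r\times E$ for its base change
to $R^r$. The divisor $\Gamma_0+\Gamma_{1+i}-\Gamma_1-\Gamma_i$ has degree zero
and sum zero on the generic fiber of $x$. Hence there is a divisor $\delta$ on
$E$ with a linear equivalence
\begin{equation}\label{eqn:Square}
\Gamma_0+\Gamma_{1+i}-\Gamma_1-\Gamma_i\sim x^*\delta .
\end{equation}

The line bundle $\Lambda=\sO_S(\sum_{\tau\in I}\Gamma_\tau)$ is ample, since it
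is effective with positive self-intersection on an abelian surface. The
automorphism $(x,z)\mapsto(x,iz+x)$ of $S$ carries $\iota_\tau$ to
$\iota_{i\tau+1}$, and so permutes the four sections cyclically. Hence the four
line bundles $\iota_\tau^*\Lambda$ are isomorphic to a single ample line bundle
$\sL_0$ on $E$.

Let $Y_0$ be the disjoint union of a copy $N_q$ of $R^r$ for each state $q$, and
of two copies $A_b,A_b'$ of $R^r\times E$ for each $b\in\{1,2\}$. We call these
the \emph{pieces} of $Y_0$. Let $\pi$ denote the projection $x$ to $E$ on $N_q$,
and the projection $(x,z)$ to $S$ on $A_b$ and $A'_b$. Let $\sL$ be the line
bundle on $Y_0$ given by $\pi^*\sL_0$ and $\pi^*\Lambda$, respectively. It is
ample. Indeed, the maps $(\pi,\yy)$ to $E\times E^r$ and $S\times E^r$ are
affine, and $\sL$ is the pull-back of $\sL_0\boxtimes\sM^{\boxtimes r}$ and
$\Lambda\boxtimes\sM^{\boxtimes r}$.

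Let $Y_1$ be the disjoint union of the following schemes, with the indicated
maps $u$ and $v$ to $Y_0$.
\begin{enumerate}
\item[(T1)] For each zero move $(q,q',j)$, the scheme $\{y_j=0\}\subset R^r$.
The maps are its inclusions into $N_q$ and $N_{q'}$.
\item[(T2)] For each decrement move $(q,q',j)$, the scheme $R^r$. The maps are
the identity to $N_q$ and $\psi_j$ to $N_{q'}$.
\item[(T3)] For each $b$ and $\tau$, the scheme $R^r$. The maps are $\iota_\tau$
to $A_b$ and the identity to $N_{q_{b,\tau}}$.
\item[(T4)] For each $b$ and $\tau$, the scheme $R^r$. The maps are $\iota_\tau$
to $A'_b$ and the identity to $N_{q_{b,0}}$.
\item[(T5)] For each $b$, the preimage of the support of $\delta$ under
$x:R^r\times E\to E$. The maps are its inclusions into $A_b$ and $A_b'$.
\end{enumerate}
The role of (T4) and (T5) is to cancel the term $x^*\delta$ in
\eqref{eqn:Square}. Let $Y_1^\circ$ be obtained from $Y_1$ by removing
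$\{y_j=0\}$ from each scheme of type (T2).

The maps $u$ and $v$ are finite, and $u^*\sL\simeq v^*\sL$. We let
$\alpha:Y_0\to Z$ be given by Proposition~\ref{prop:Glue}. For a configuration
$\kappa=(q,\mm)$, we set $d(\kappa)=d(\mm)$ and let $[\kappa]\in\CHi_1(Z)$ be
the image of the cycle $[C_\mm]$ on $N_q$.

\subsection{The retraction}

\begin{lem}\label{lem:Rho}
There is a homomorphism $\rho:\CHo_1(Z)\to G$ which sends the image of
$[\kappa]$ to $d(\kappa)\gamma(\kappa)$ for every configuration $\kappa$.
\end{lem}

\begin{proof}
We construct $\rho$ on $\CHo_1(Y_0)$ and verify the hypothesis of
Proposition~\ref{prop:Glue}(2). Pull-back to $\ov k$ commutes with $u_*$ and
$v_*$, so it is enough to do both over $\ov k$.

We first define a homomorphism $\theta:\CH_1(S)\to\Z[i]$. Restrict a divisor to
the generic fiber of $x$ and sum its points. This gives a homomorphism
\[
\CH_1(S)\to E(\ov k(E))/E(\ov k)=\End(E).
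\]
The group $\End(E)$ is free of finite rank, and $\Z[i]$ is saturated in it
because $\Z[i]$ is integrally closed. We obtain $\theta$ by composing with an
additive retraction onto $\Z[i]$. Then $\theta(\Gamma_\tau)=\tau$, and $\theta$
kills the fibers of $x$.

Say that $\yy\in E^r(\ov k)$ has \emph{type} $\mm$ if $y_j$ has exact order
$\ell(j)^{m_j}$ for all $j$. To each piece of $Y_0$ and each $\yy$, we attach a
homomorphism $\lambda_\yy$ from $\CH_1(E)$ or $\CH_1(S)$ to $G$. It is zero if
$\yy$ has no type. If $\yy$ has type $\mm$, it is defined as follows.
\begin{itemize}
\item On $N_q$, we set $\lambda_\yy([E])=\gamma(q,\mm)$.
\item On $A_b$, it is the composite of $\theta$ with the additive map
$\Z[i]\to G$ which sends $1$ to $g_{f_1(m_b)}$ and $i$ to $g_{f_i(m_b)}$.
\item On $A_b'$, it is zero.
\end{itemize}
By Lemma~\ref{lem:Torsion}, $\yy$ has a constant value $\yy(C)$ on each complete
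integral curve $C\subset Y_0$. We set
\[
\rho([C])=\lambda_{\yy(C)}(\pi_*[C]).
\]
Note that $\rho([C])=0$ if $x$ is constant on $C$.

We show that $\rho$ kills boundaries. Let $W\subset Y_0\times\square$ be an
integral surface in $\zp_1(Y_0,1)$. We may assume that it dominates $\square$,
since otherwise $\partial W=0$. If $\yy$ is constant on $W$, then
$\rho(\partial W)=0$ because $\pi_*(\partial W)$ is rationally trivial.

Suppose that $\yy$ is not constant on $W$. Then $x$ is constant on each
component of the geometric generic fiber of $W\to\square$. For otherwise
Lemma~\ref{lem:Torsion} shows that $\yy$ is torsion on one such component. This
component dominates $W$, so $\yy$ would have finite image on $W$ and would be
constant. Thus $x^*\sL_0$ has degree zero on the generic fiber. As $W\to\square$
is proper and flat, the same is true on every fiber. Since $\sL_0$ is ample, $x$
is then constant on each component of each fiber. So $\rho(\partial W)=0$ in
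this case too.

Now let $C\subset Y_1^\circ$ be a complete integral curve. We check that
$\rho(u_*[C])=\rho(v_*[C])$. In case (T5), $x$ is constant on $C$ and both sides
vanish. In the other cases, let $d\ge0$ be the degree of $x$ on $C$. The point
$\yy(C)$ has a type if and only if the point obtained by multiplying $y_j$ by
$\ell(j)$ has one. So both sides vanish unless $\yy(C)$ has a type $\mm$, and
then they are as follows.
\begin{itemize}
\item In (T1), we have $m_j=0$. The two sides are $d\gamma(q,\mm)$ and
$d\gamma(q',\mm)$.
\item In (T2), we have $m_j\ge1$ since $C\subset Y_1^\circ$. The two sides are
$d\gamma(q,\mm)$ and $d\gamma(q',\mm-e_j)$.
\item In (T3), both sides are $dg_{f_\tau(m_b)}$ by \eqref{eqn:Presentation} and
\eqref{eqn:Label}.
\item In (T4), the two sides are $0$ and $dg_0=0$.
\end{itemize}
In the first two cases, they agree because joined configurations have the same
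label. Hence $\rho$ factors through $\CHo_1(Z)$. Its value on $[\kappa]$ is as
stated, because $\yy$ has type $\mm$ on every geometric component of $C_\mm$.
\end{proof}

\subsection{The section}

\begin{thm}\label{thm:Curves}
Over any field, every recursively presented abelian group $G$ is realized in
degree $(1,0)$ on some quasi-projective scheme.
\end{thm}

\begin{proof}
It remains to construct $\sigma:G\to\CHi_1(Z)$. Let $\kappa$ and $\kappa'$ be
connected by a chain of joined configurations, and let $M$ be a common multiple
of the values of $d$ along the chain. Then
\begin{equation}\label{eqn:Chain}
\frac{M}{d(\kappa)}[\kappa]=\frac{M}{d(\kappa')}[\kappa']
\quad\text{in }\CHi_1(Z).
\end{equation}
For a single move, this follows from Proposition~\ref{prop:Glue}(1) and
\eqref{eqn:Push}. One applies them to $C_\mm\subset\{y_j=0\}$ in (T1), and to
$C_{\mm+e_j}\subset\{y_j\ne0\}$ in (T2).

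Fix $m\in\N$, and set $\kappa_b=(h,me_b)$ and $d_b=d(\kappa_b)$. The two moves
through $h'$ transfer the contents of register $1$ to register $2$, one unit at
a time. They connect $\kappa_1$ to $\kappa_2$ by a chain along which $d$ divides
$d_1d_2$. So $d_2[\kappa_1]=d_1[\kappa_2]$. Since $d_b$ is a power of $\ell_b$,
there are integers $c_1,c_2$ with $c_1d_1+c_2d_2=1$. Set
\begin{equation}\label{eqn:Zeta}
\zeta_m=c_1[\kappa_1]+c_2[\kappa_2].
\end{equation}
Then $d_b\zeta_m=[\kappa_b]$ for $b=1,2$, and $\rho(\zeta_m)=g_m$ by
Lemma~\ref{lem:Rho}.

We claim that
\begin{equation}\label{eqn:Relation}
\zeta_0+\zeta_{f_{1+i}(m)}-\zeta_{f_1(m)}-\zeta_{f_i(m)}=0 .
\end{equation}
Fix $b\in\{1,2\}$, and write $C=C_{me_b}$ and $\chi_\tau=[(q_{b,\tau},me_b)]$.
Pull back \eqref{eqn:Square} along the finite \'etale map $C\times E\to S$. We
find that the cycle
\[
\iota_{0*}[C]+\iota_{(1+i)*}[C]-\iota_{1*}[C]-\iota_{i*}[C]
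\]
is rationally equivalent, on the complete surface $C\times E$, to a cycle lying
over the support of $\delta$. By (T5), its copies on $A_b$ and $A_b'$ therefore
have the same class in $\CHi_1(Z)$. We compute these two classes by (T3) and
(T4), and get
\[
\chi_0+\chi_{1+i}-\chi_1-\chi_i=\chi_0+\chi_0-\chi_0-\chi_0=0.
\]

The run starting at $(q_{b,\tau},me_b)$ ends at $(h,f_\tau(m)e_b)$, and the
registers outside bank $b$ remain empty throughout. So $d$ is a power of
$\ell_b$ along this run. By \eqref{eqn:Chain}, we have
$\chi_\tau=d_b\,\zeta_{f_\tau(m)}$ in $\CHi_1(Z)[1/\ell_b]$. Hence the left side
of \eqref{eqn:Relation} is killed by a power of $\ell_b$. This holds for both
values of $b$, and the claim follows.

By \eqref{eqn:Relation}, the elements $\zeta_m-\zeta_0$ satisfy the relations
\eqref{eqn:Presentation}. So $\sigma(g_m)=\zeta_m-\zeta_0$ defines a
homomorphism, and $\rho(\sigma(g_m))=g_m-g_0=g_m$.
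\end{proof}

\section{Universality for modulus pairs}\label{sec:Pairs}

In this section, we extend Theorem~\ref{thm:Curves} to all degrees and then
transfer it to smooth projective pairs.

\subsection{Changing the degree}

\begin{lem}\label{lem:Dim}
If $G$ is realized on $Z$ in degree $(1,0)$, then it is realized on
$Y=Z\times\P^{s-1}$ in degree $(s,0)$ for every $s\ge1$.
\end{lem}

\begin{proof}
Let $\sO(1)$ be pulled back from $\P^{s-1}$. For a complete integral
$V\subset Y$ of dimension $j$, the class $c_1(\sO(1))\cap[V]\in\CH_{j-1}(V)$ has
an image in $\CHo_{j-1}(Y)$. This defines a map
$c_1:\CHo_j(Y)\to\CHo_{j-1}(Y)$.

Indeed, let $W\in\zp_j(Y,1)$ be integral. Since $W$ is quasi-projective,
$\sO(1)|_W$ has a rational section which is invertible at the generic points of
the fibers over $0$ and $1$. Its divisor lies in $\zp_{j-1}(Y,1)$. By the
commutativity of intersections of Cartier divisors \cite[Theorem~2.4]{Ful}, the
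boundary of this divisor represents $c_1(\sO(1))\cap\partial W$.

The maps $g\mapsto\sigma(g)\times[\P^{s-1}]$ and
$\rho\circ\pr_{Z*}\circ c_1^{s-1}$ now realize $G$.
\end{proof}

For $n\ge1$, let $\Sigma\subset\ov{\square}^{n+1}$ be the union of all faces
other than $\ov{\square}^{n+1}$ itself. It is a complete scheme which plays the
role of an $n$-sphere.

\begin{lem}\label{lem:Deg}
If $G$ is realized on $Y$ in degree $(s,0)$, then it is realized on
$Y\times\Sigma$ in degree $(s,n)$.
\end{lem}

\begin{proof}
Let $K_j$ be the free abelian group on the chains
$F_0\supseteq\cdots\supseteq F_j$ of faces contained in $\Sigma$, with the
simplicial boundary. Then $K_\bullet$ is a chain complex for the barycentric
subdivision of the boundary of $[0,1]^{n+1}$. In particular,
$H_n(K_\bullet\otimes G)\simeq G$. If all faces occurring in
$c\in K_j\otimes G$ lie in a face $F\subset\Sigma$, let $F*c$ be obtained by
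putting $F$ in front of each chain. Then $\partial(F*c)=c$, provided that
$j\ge1$ and $\partial c=0$, or that $j=0$ and the coefficients of $c$ have sum
zero.

For an integral $V\in\zp_s(Y\times\Sigma,j)$, let $F(V)$ be the smallest face
containing its image in $\Sigma$. Define $\Phi(V)\in K_j\otimes G$ inductively by
\[
\Phi(V)=F(V)\otimes\rho(\pr_{Y*}[V])\ \ \text{if }j=0,\qquad
\Phi(V)=F(V)*\Phi(\partial V)\ \ \text{if }j\ge1 .
\]
This makes sense because, by induction, all faces occurring in $\Phi(V)$ lie in
$F(V)$. We have $\partial\Phi(V)=\Phi(\partial V)$. For $j=1$, this holds
because $\rho$ kills boundaries. For $j\ge2$, it holds by induction because
$\partial^2=0$. The boundary of a degenerate cycle is degenerate, and is zero if
$j=1$. So $\Phi$ kills degenerate cycles, again by induction. We obtain a
homomorphism
\[
\rho':\CHo_s(Y\times\Sigma,n)\to H_n(K_\bullet\otimes G)\simeq G.
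\]

For a face $F\subset\Sigma$ of dimension $j$, let
$\Delta_F\subset\Sigma\times\square^j$ be the graph of the coordinate inclusion
$\square^j\inj F$. The rule $F\mapsto\Delta_F$ is a chain map from the cellular
complex of the boundary of $[0,1]^{n+1}$ to $z_0(\Sigma,\bullet)$. Let $\omega$
be the image of the fundamental cycle. For $c\in\zp_s(Y,0)$, induction on $j$
gives
\[
\Phi(c\times\Delta_F)={\rm sd}(F)\otimes\rho(c),
\]
where ${\rm sd}$ is the barycentric subdivision operator, defined on faces of
positive dimension by ${\rm sd}(F)=F*{\rm sd}(\partial F)$. The subdivided
fundamental cycle generates $H_n(K_\bullet)$, and we use it to identify
$H_n(K_\bullet\otimes G)$ with $G$. Then $\rho'(c\times\omega)=\rho(c)$. Hence
$g\mapsto\sigma(g)\times\omega$ and $\rho'$ realize $G$.
\end{proof}

\subsection{Embedding into a smooth pair}

\begin{prop}\label{prop:Embed}
Let $Z$ be a quasi-projective $k$-scheme. There exist a smooth, projective and
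geometrically connected $X$ with $\dim(X)>\dim(Z)$, a reduced simple normal
crossing divisor $D$, and a closed immersion $Z\inj U=X\setminus D$ such that
\begin{equation}\label{eqn:Same}
\zp_s(Z,\bullet)=\zp_s(U,\bullet)\quad\text{for all }s\ge1.
\end{equation}
One can impose either of the conditions {\rm (a)} and {\rm (b)} of
Theorem~\ref{thm:Main}.
\end{prop}

\begin{proof}
It suffices to arrange the following property.

$(\star)$ For every field $K\supset k$, every complete integral subscheme of
$U_K$ of positive dimension lies in $Z_K$.

Indeed, let $V\in\zp_s(U,n)$ be integral. Its fiber over the generic point of
its image in $\square^n$ is complete and integral of dimension at least $s$. So
$(\star)$ gives $V\subset Z\times\square^n$.

After blowing up the boundary of a projective closure, we can write $Z$ as the
complement of an effective Cartier divisor in a projective scheme. Hence there
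is an affine morphism $Z\to\P^N$. The corresponding $\sO_{\P^N}$-algebra is
generated by a quotient of $\sO(-e)^{\oplus a}$ for some $e$ and some $a\ge1$.
So $Z$ is closed in the total space $T$ of $\sO(e)^{\oplus a}$. Let $\ov T$ be
the projective bundle obtained by adding the hyperplane at infinity to $T$. Let
$\ov Z\subset\ov T$ be the scheme-theoretic closure of $Z$.

(a) Choose a very ample line bundle $\sA$ on $\ov T$ and a section $f$ of
$\sA^{\oplus c}$ with zero scheme $\ov Z$. Since $\sA^{\otimes2}$ is globally
generated, there is a surjection $\psi:(\sA^{-1})^{\oplus m}\to\sA^{\oplus c}$
with $m>c$. Let $X\to\ov T$ be the bundle of lines in the kernel of
\[
(\psi,-f):(\sA^{-1})^{\oplus m}\oplus\sO\to\sA^{\oplus c}.
\]
Let $D_1$ be the preimage of $\ov T\setminus T$ and let $D_2$ be the bundle of
lines in $\ker(\psi)$. Then $D=D_1+D_2$ satisfies (a), and
$\dim(X)>\dim(\ov T)\ge\dim(Z)$. The scheme $U$ consists of the vectors $w$ in
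$(\sA^{-1})^{\oplus m}|_T$ with $\psi(w)=f$. Its closed subscheme $\{w=0\}$ is
$Z$.

Let $V\subset U_K$ be complete and integral of positive dimension. Since
$U\to\ov T$ is affine, $V$ is finite over $\ov T_K$. So $\sA|_V$ is ample and
$\sA^{-1}|_V$ has no nonzero section. Hence $w=0$ on $V$, which is $(\star)$.

(b) Set $c=\dim(\ov T)+1$. Let $W$ be the total space of
$\sO(e)^{\oplus a}\oplus\sO(-1)^{\oplus 2c}$ over $\P^N$. Let $\ov W$ be
obtained by adding the hyperplane $H$ at infinity. Then $\ov T\subset\ov W$ is
smooth of codimension $2c$ and is transversal to $H$. As in (a), every complete
integral subscheme of $W_K$ of positive dimension lies in $T_K$.

Choose a very ample $\sA$ on $\ov W$ such that $\sI_{\ov Z}\otimes\sA$ and
$\sI_{\ov T}\otimes\sA$ are globally generated. Let $X$ be the zero scheme of
$c$ general sections of $\sI_{\ov Z}\otimes\sA^{\otimes2}$, and let $D=X\cap H$.
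Such sections exist over $k$ because $k$ is infinite. This linear system defines
an immersion of $\ov W\setminus\ov Z$. By Bertini's theorem, $X$ and $D$ are
smooth of the expected dimensions away from $\ov Z$. Since $c>\dim(\ov T)$, we
also have $X\cap\ov T=\ov Z$ as sets. This gives $(\star)$.

At a geometric point of $\ov Z$, the differentials of all sections of
$\sI_{\ov Z}\otimes\sA^{\otimes2}$ span a space containing the conormal space of
$\ov T$. Its dimension is at least $2c$, and remains so after restriction to $H$
if the point lies on $H$. The linear dependence of $c$ such differentials is
thus a condition of codimension at least $c+1>\dim(\ov Z)$. So $X$ and $D$ are
also smooth of the expected dimensions along $\ov Z$. Finally, $X$ is a complete
intersection of ample divisors of dimension $\dim(\ov T)+c$. It is therefore
geometrically connected, and $\dim(X)>\dim(Z)$.
\end{proof}

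\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The group $\Omega$ is recursively presented by \S~\ref{sec:Omega}. By
Theorem~\ref{thm:Curves} and Lemmas~\ref{lem:Dim} and~\ref{lem:Deg}, it is
realized in degree $(s,n)$ on some quasi-projective $k$-scheme $Z$. Let $(X,D)$
be given by Proposition~\ref{prop:Embed}. By Lemma~\ref{lem:Sandwich} and
\eqref{eqn:Same}, the identity of $\Omega$ factors as
\begin{equation}\label{eqn:Factor}
\Omega\xrightarrow{\sigma}\CHi_s(Z,n)\to\CH_s(X|D',n)\to
\CHo_s(Z,n)\xrightarrow{\rho}\Omega .
\end{equation}
So $\Omega$ is a direct summand of $\CH_s(X|D',n)$. Every recursively presented
abelian group is a direct summand of $\Omega$, and the theorem follows.
\end{proof}

\section{Applications and remarks}\label{sec:Appl}

In this section, we prove the results over finite fields. We then return to the
moving lemma and to relative $K$-theory, and end with an example in dimension
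three.

\subsection{Finite fields}

\begin{lem}\label{lem:RP}
Let $X$ be a projective scheme over a finite field and let $D\subset X$ be an
effective Cartier divisor. Then $\CH_s(X|D,n)$ is recursively presented for all
$s$ and $n$.
\end{lem}

\begin{proof}
Over a finite field, the primary decompositions, dimensions and multiplicities
of polynomial ideals can be computed (see \cite{Sei}). Hence the nondegenerate
integral cycles form an effective basis of $z_s(X,n)$, in which $\partial$ is
computable.

Fix a finite affine open cover of $X\times\ov{\square}^n$ on which
$D\times\ov{\square}^n$ and $X\times F_n^\infty$ have equations $f_D$ and
$f_\infty$. The modulus condition for $V$ says that on each of these open sets,
$f_\infty/f_D$ is integral over the coordinate ring of the closure of $V$. When
this holds, it can be verified by searching for monic equations. So
$z_s(X|D,n)$ is a recursively enumerable subgroup of $z_s(X,n)$, and so are its
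subgroups of cycles and of boundaries. An enumeration of the cycles gives a
surjection $\Z^{(\N)}\to\CH_s(X|D,n)$ whose kernel is recursively enumerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
We use the Eilenberg swindle. Set $A=\CH_s(X|D',n)$. By Theorem~\ref{thm:Main},
$A\simeq\Omega\oplus B$ for some $B$. Since $\Omega\oplus\Omega\simeq\Omega$, we
get $A\simeq\Omega\oplus A$. On the other hand, $A$ is recursively presented by
Lemma~\ref{lem:RP}, so $\Omega\oplus A\simeq\Omega$. The last assertion of the
theorem also follows from Lemma~\ref{lem:RP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Word}]
Take the pair constructed in the proof of Theorem~\ref{thm:Main}. Every
countable abelian group embeds in $\Q^{(\N)}\oplus(\Q/\Z)^{(\N)}$, which is
recursively presented. This proves (1).

For (2), let $H\subset\N$ be recursively enumerable but not recursive. The
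quotient of $\Z^{(\N)}$ by the basis vectors indexed by $H$ is one of the groups
$G_e$ of \S~\ref{sec:Omega}. So there is a recursive function $j\mapsto m(j)$
such that the generator $g_{m(j)}$ of $\Omega$ is zero exactly when $j\in H$.
By \eqref{eqn:Zeta}, a cycle representing the image of $g_m$ in $\CH_s(X|D,n)$
can be computed from $m$. One takes iterated preimages under the fixed maps
$\phi_\ell$, forms products with fixed cycles, and pushes forward along a fixed
morphism. By \eqref{eqn:Factor}, the cycle attached to $m(j)$ represents zero
exactly when $j\in H$. An algorithm as in (2) would thus decide membership in
$H$.
\end{proof}

\subsection{The moving lemma and relative $K$-theory}\label{sec:Moving}
Let $Z\subset X\setminus D$ be as in the proof of Theorem~\ref{thm:Main}, and
set $q=\dim(X)-s$. Let $\sW$ be the set of irreducible components of $Z$. By
\eqref{eqn:Same}, each integral cycle in $z_s(X|D',j)$ lies in
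$W\times\square^j$ for some $W\in\sW$. Its codimension there is $\dim(W)-s<q$.
Hence the complex $z^q_{\sW}(X|D',\bullet)$ of cycles in good position, as
defined in \cite[\S~2]{KP}, is zero. In contrast, the homology of
$z^q(X|D',\bullet)$ has $\Omega$ as a direct summand. So the positivity
hypothesis in \cite[Theorem~1.1]{KP} cannot be dropped, even when $X$ and $D$
are smooth.

Suppose now that $k$ is finite and that we are in case (a). The $K$-groups of
$X$, $D_1$, $D_2$ and $D_1\cap D_2$ are finitely generated, by the projective
bundle formula and Quillen's computation of $K_*(k)$. The same is then true of
the multi-relative groups $K_j(X;D_1,D_2)$. So $\CH_s(X|D,n)$ is not a
subquotient of any of them, even after tensoring with $\Q$. Increasing the
modulus does not remove the summand $\Omega$. The maps in \eqref{eqn:Factor} are
compatible with changes of $D'$, so $\Omega$ is a constant direct summand of the
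pro-group $\{\CH_s(X|mD,n)\}_{m\ge1}$.

\subsection{An example in dimension three}
Finite generation already fails on threefolds, over any field. Let $E$ be any
elliptic curve and let $U$ be the $\G_m$-torsor of $\sP$ over
$E\times(E\setminus\{0\})$. It is the complement of a simple normal crossing
divisor $D$ in $X=\P(\sO\oplus\sP)$. Since $E\setminus\{0\}$ is affine, $y$ is
constant on complete curves in $U$, and Lemma~\ref{lem:Torsion} holds for $U$.

For each nonzero torsion point $y_0\in E(\ov k)$, send a complete integral curve
$C\subset U_{\ov k}$ to the degree of $x|_C$ if $y(C)=y_0$, and to zero
otherwise. The proof of Lemma~\ref{lem:Rho} shows that this defines a
homomorphism $\CH_1(X|D)\to\Z$. Over each nonzero torsion closed point of $E$,
some power $\sP^{\otimes N}$ is trivial, and the equation $p^{\otimes N}=1$
defines a complete curve in $U$. The above homomorphisms show that these curves
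are linearly independent. Hence $\CH_1(X|D)$ has infinite rank. We do not know
the least dimension in which Theorem~\ref{thm:Main} holds.

\end{document}
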